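\documentclass[11pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\word}{\mathrm{word}}
\newcommand{\last}{\mathrm{last}}

\begin{document}
\title{The standard basis problem for the unipotent Specht modules of $\GL_n(\FF_q)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Andrews recently constructed a basis of every unipotent Specht module $S^\mu$ of $\GL_n(\FF_q)$. It is independent of the coefficient field and solves the numerical form of the Dipper--James standard basis problem. We study the stronger form, known for two-part partitions, in which the vectors attached to a standard tableau must have independent leading terms in its Schubert cell. We show that this form is false in general. For every prime $\ell$ there is a rectangular partition such that, for all $q$ prime to $\ell$, some space of leading terms has different dimensions in characteristics $\ell$ and $0$. This can happen even when $\ell$ does not divide $|\GL_n(\FF_q)|$. The proof realizes $H_2$ of an arbitrary finite $2$-complex as a quotient of one step of the Schubert filtration. In the positive direction, we construct an explicit basis of the stronger kind whenever $\mu_3\le1$.
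\end{abstract}
\maketitle

\section{Introduction}

The standard polytabloids are more than a basis of a Specht module of $S_n$. Once the tabloids are suitably ordered, the last tabloid in the polytabloid of a standard tableau $t$ is the tabloid of $t$, and its coefficient is $1$. So each basis vector determines its tableau, in the same way over every field.

For $\GL_n(\FF_q)$, James's unipotent Specht module $S^\mu$~\cite{James} consists of functions on flags of type $\mu$, and each tabloid is replaced by a Schubert cell of flags. A nonzero function has a last cell on which it does not vanish. Its restriction to that cell is its \emph{leading term}. Dipper and James~\cite{DJ} asked for a field-independent basis of $S^\mu$ in which $r_t(q)$ vectors are naturally attached to each standard tableau $t$, where $r_t$ is a polynomial with $r_t(1)=1$. For two-part partitions, Brandt, Dipper, James, and Lyle~\cite{BDJL} proved that such a basis exists, with vectors attached to tableaux by their leading terms. Guo~\cite{Guo} gave a second proof.

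For arbitrary $\mu$, Andrews~\cite{An} constructed an explicit basis, valid over every field with a nontrivial $p$th root of unity, and divided it into sets whose sizes are powers of $q$. This proves the conjecture as it is worded in~\cite{Guo}, where no condition is placed on leading terms. As he points out, it does not attach the vectors to the tableaux in the natural way that Dipper and James wanted. We reserve the name \emph{standard basis} for a basis with the leading-term property of the two-part case (Definition~\ref{defstd}), and we ask whether Andrews's theorem can be strengthened to give one.

\medskip
\noindent\textbf{Results.} The answer is no in general, and yes for a family that includes partitions with any number of rows.
\begin{itemize}
\item For every prime $\ell$ there is a partition $\mu$ such that, for all $q$ prime to $\ell$, the leading terms of $S^\mu$ are distributed differently among the cells in characteristics $\ell$ and $0$. Hence $S^\mu$ has no standard basis, whatever numbers $r_t(q)$ are allowed (Theorem~\ref{thmmain}).
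\item The failure also occurs when the group algebra is semisimple (Corollary~\ref{corss}).
\item Both facts follow from a universality theorem. The second homology of any finite $2$-complex is a quotient of a step of the Schubert filtration of some $S^\mu$, uniformly in the field (Theorem~\ref{thmuniv}).
\item If $\mu_3\le1$, then $S^\mu$ has an explicit standard basis, and the polynomials $r_t$ satisfy a short recursion (Theorem~\ref{thmpos}).
\item For every partition and field, the leading terms on a standard cell form a nonzero space of dimension $\equiv1\pmod{q-1}$ (Corollary~\ref{corcong}).
\end{itemize}

\medskip
\noindent\textbf{Relation to earlier work.} Fourier analysis along a hyperplane is the basic tool of~\cite{James} and~\cite{An}, and the vectors $x_T$ below come from~\cite{An}. The vanishing of leading terms on nonstandard cells goes back to Lyle~\cite{Lyle}; we prove the version we need. The character in Section~\ref{secwhit} is the one that Prasad~\cite{Prasad} and Gorodetsky and Hazan~\cite{GH} used to study cuspidal representations. The small complexes with large torsion in Section~\ref{secproof} follow an idea of Speyer (see~\cite{Newman}). As we recall it, Brandt's thesis~\cite{Brandt} formulates the leading-term problem for all partitions and also treats $(2,2,2)$. We could not check its exact conventions, so Definition~\ref{defstd} is the statement to which our results refer, and Remark~\ref{remorder} covers other usual orderings of the cells.

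\medskip
\noindent\textbf{Organization.} Section~\ref{secback} sets up leading terms and Steinberg vectors, and Section~\ref{secresults} states the theorems. Sections~\ref{secsupport}--\ref{secwhit} give the reductions that are combined in Section~\ref{secproof}. Section~\ref{secpos} constructs the basis for $\mu_3\le1$. Section~\ref{secfurther} says what is left open.

\section{Background}\label{secback}

Let $q$ be a power of the prime $p$, put $\cO=\ZZ[\zeta_p,1/p]\subset\CC$, and fix a nontrivial character $\theta\colon(\FF_q,+)\to\cO^\times$. Throughout, $\KK$ is a field with a homomorphism $\cO\to\KK$. We use James's labels, so our $S^\mu$ is the module $S^{\mu'}$ of~\cite{An}.

\subsection{Flags and words}

Let $V$ be an $n$-dimensional space over $\FF_q$, and let $\alpha=(\alpha_1,\dots,\alpha_r)$ be nonnegative integers with sum $n$. A \emph{flag of type $\alpha$} is a chain $V=F_1\supseteq\dots\supseteq F_{r+1}=0$ with $\dim F_i/F_{i+1}=\alpha_i$. The letters $X$ and $Z$ denote flags numbered in increasing order, as in $Z_k=F_{r+1-k}$. We write $\varepsilon_i$ for the $i$th unit vector of $\ZZ^r$.

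Fix a basis $e_1,\dots,e_n$ and put $E_t=\langle e_1,\dots,e_t\rangle$. The \emph{word} of $F$ relative to $E$ is $w_1\cdots w_n$, where $w_t$ is the largest $i$ with $F_i\cap E_t\not\subseteq E_{t-1}$. It encodes the row-standard tableau with $t$ in row $w_t$. The flags with word $w$ form the \emph{cell} of $w$, which is an orbit of the unitriangular group. A word is \emph{standard} if the content of every prefix is a partition, that is, if its tableau is standard. We order words of the same content as one orders tabloids:
\[
w<w'\quad\text{if $w_t<w'_t$ at the last position $t$ where they differ.}
\]
Exponents in a word denote repetition. For a subspace $Y$, we write $\word(Y)$ for the word of $V\supseteq Y\supseteq0$. It is the largest word of its content exactly when $Y\cap E_{n-\dim Y}=0$.

Given a chain $0=Q_0\subset\dots\subset Q_d=V$, let $\gr_bY$ be the image of $Y\cap Q_b$ in $Q_b/Q_{b-1}$. Let $N(Q)$ be the group that preserves the chain and acts trivially on its quotients. Since any two flags have a common adapted basis, two flags lie in the same $N(Q)$-orbit exactly when they have the same pieces $\gr_b$. If $E$ refines $Q$, then the word of $F$ is the concatenation of the words of the $\gr_bF$.

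\subsection{Specht modules and standard bases}

Let $M^\alpha_\KK(V)$ be the space of $\KK$-valued functions on flags of type $\alpha$. For $1\le i<r$ and $1\le k\le\alpha_{i+1}$, and for $F'$ of type $\alpha+k(\varepsilon_i-\varepsilon_{i+1})$, put
\[
(\partial_{i,k}f)(F')=\sum_F f(F),
\]
where $F$ runs over the flags of type $\alpha$ with $F_{i+1}\supset F'_{i+1}$ and $F_j=F'_j$ for $j\ne i+1$. Let $S^\alpha_\KK(V)$ be the common kernel of the $\partial_{i,k}$. For a partition $\alpha$ this is the unipotent Specht module, by James's Kernel Intersection Theorem~\cite[Thm.~15.19]{James}. We drop $\KK$ or $V$ when they are clear.

For $f\ne0$, let $\last(f)$ be the largest word of a flag in the support of $f$. Let $S^\mu(\le w)$ and $S^\mu(<w)$ consist of the elements of $S^\mu$ supported on words $\le w$ and $<w$, respectively. The \emph{space of leading terms} $S^\mu(w)$ is the restriction of $S^\mu(\le w)$ to the cell of $w$. It is isomorphic to $S^\mu(\le w)/S^\mu(<w)$. The dimensions of these spaces do not depend on $E$.

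\begin{definition}\label{defstd}
A \emph{standard basis} of $S^\mu$ consists, for each $q$ and each standard word $w$ of content $\mu$, of a set of $\cO$-valued functions on flags of type $\mu$, such that:
\begin{enumerate}
\item[(a)] over every $\KK$ these functions lie in $S^\mu_\KK(\le w)$, and their restrictions to the cell of $w$ form a basis of $S^\mu_\KK(w)$;
\item[(b)] their number is $r_w(q)$, for a polynomial $r_w$ with integer coefficients and $r_w(1)=1$.
\end{enumerate}
\end{definition}

By Lemma~\ref{lemstd} below, the union of these sets is then a basis of $S^\mu_\KK$.

\subsection{Removing the last letter}

Put $H=E_{n-1}$. For a flag $F'$ of $H$ of type $\alpha-\varepsilon_i$ and $x\in H$, let $F'[i,x]$ be the flag whose $j$th member is $F'_j+\langle e_n+x\rangle$ for $j\le i$ and $F'_j$ for $j>i$. Its word is that of $F'$ followed by $i$, and every flag with last letter $i$ has this form. Fourier expansion in $x$ defines functions $f_\xi$ by
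\begin{equation}\label{eqfourier}
f(F'[i,x])=\sum_{\xi\in H^*}\theta(\xi(x))\,f_\xi(F').
\end{equation}

\begin{lemma}\label{lemslice}
Suppose that $f\in S^\alpha(V)$ vanishes on all flags with last letter greater than $i$. Then the functions $F'\mapsto f(F'[i,x])$ and $f_\xi$ lie in $S^{\alpha-\varepsilon_i}(H)$. Moreover, $f_\xi(F')=0$ unless $F'_i\subseteq\ker\xi$.
\end{lemma}
\begin{proof}
Fix $x$. A defining equation of $S^{\alpha-\varepsilon_i}(H)$ sums over the choices of one member $F'_j$ containing a fixed smaller subspace $Y$. If $j\le i$, it is the equation for $f$ in which $F_j$ varies and contains $Y+\langle e_n+x\rangle$. If $j>i$, it is the equation for $f$ in which $F_j$ varies and contains $Y$, because the terms with $F_j\not\subseteq H$ vanish. Fourier inversion gives the claim for $f_\xi$. The last assertion holds because $F'[i,x]$ depends only on $x$ modulo $F'_i$.
\end{proof}

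\begin{lemma}\label{lemstd}
If $0\ne f\in S^\alpha$, then $\alpha$ is weakly decreasing and $\last(f)$ is standard.
\end{lemma}
\begin{proof}
We first show by induction on $a$ that $S^{(a,b)}=0$ for $a<b$. This is clear for $a=0$. For $a>0$, let $f\in S^{(a,b)}$ and apply Lemma~\ref{lemslice} with $i=2$. For $\xi\ne0$ we may regard $f_\xi$ as an element of $S^{(a-1,b-1)}(\ker\xi)=0$. So $f$ is fixed by all transvections with axis $H$. As $H$ is arbitrary, $f$ is fixed by $\mathrm{SL}(V)$ and is constant. Let $C$ be a subspace of dimension $a$. For each $Y\subseteq C$ we have $\sum_{F_2\supseteq Y}f(F)=0$. M\"obius inversion in the lattice of subspaces of $C$ gives $\sum_{F_2\cap C=0}f(F)=0$. This sum has $q^{ab}$ equal terms, so $f=0$.

For general $\alpha$, fixing all members except $F_{i+1}$ gives an element of $S^{(\alpha_i,\alpha_{i+1})}(F_i/F_{i+2})$. Hence $\alpha_i\ge\alpha_{i+1}$. If $\last(f)=ui$, then for a suitable $x$ the function $F'\mapsto f(F'[i,x])$ has last word $u$. By Lemma~\ref{lemslice} and induction on $n$, the word $u$ is standard, and therefore so is $ui$.
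\end{proof}

\subsection{Steinberg vectors and their products}

A \emph{chamber} is a complete flag $X$, with $\dim X_k=k$. Put $\St(V)=S^{(1^n)}(V)$. The \emph{apartment} of an ordered basis $\mathbf y=(y_1,\dots,y_n)$ consists of the chambers $X_k=\langle y_{\pi(1)},\dots,y_{\pi(k)}\rangle$ for $\pi\in S_n$. Let $[\mathbf y]$ take the value $\mathrm{sgn}(\pi)$ on these and $0$ elsewhere. It lies in $\St(V)$. We use three classical facts (see~\cite{Solomon}).
\begin{itemize}
\item[(S1)] A nonzero $v\in\St(V)$ is nonzero on some chamber $X$ \emph{opposite} to any given chamber $E$, meaning that $X_k\cap E_{n-k}=0$ for all $k$. The $[\mathbf y]$ span $\St(V)$, which has dimension $q^{n(n-1)/2}$.
\item[(S2)] If $v\ne0$, the lines $X_1$ in its support span $V$, and the hyperplanes $X_{n-1}$ in its support have intersection $0$.
\item[(S3)] Fixing $X_0,\dots,X_a$ and $X_b,\dots,X_n$ restricts $v$ to an element of $\St(X_b/X_a)$, called a \emph{slice} of $v$.
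\end{itemize}
Indeed, the first part of (S1) is Lemma~\ref{lemstd}. The rest of (S1) follows because each chamber opposite to $E$ lies in an apartment with $E$ and is the only such chamber there. Fact (S2) follows from (S1), and (S3) from the definition.

Let $Q$ be a chain whose quotients have the column lengths $\mu'_1,\dots,\mu'_d$ of $\mu$ as their dimensions. Call a flag $F$ of type $\mu$ \emph{split} if each $\gr_bF$ has type $(1^{\mu'_b},0,\dots,0)$. For $v_b\in\St(Q_b/Q_{b-1})$ define
\[
(v_1*\dots*v_d)(F)=\prod_bv_b(\gr_bF)\quad\text{if $F$ is split,}
\]
and let this function be $0$ on the other flags.

\begin{lemma}\label{lemprod}
The function $v_1*\dots*v_d$ lies in $S^\mu$ and is fixed by $N(Q)$.
\end{lemma}
\begin{proof}
The invariance is clear. Consider an equation in which $F_i$ varies and contains a smaller subspace $Y\supseteq F_{i+1}$, and assume that some flag in it is split. Each tuple of subspaces of the split dimensions, lying between the $\gr_bY$ and the $\gr_bF_{i-1}$, occurs as $(\gr_bF_i)_b$ for the same number of $F_i$. So the sum is a multiple of a product over $b$ of sums of values of $v_b$. For some $b$ we have $\dim\gr_bY<\dim\gr_bF_i$, and then $\gr_bY=\gr_bF_{i+1}$. The $b$th factor is a defining equation of $\St(Q_b/Q_{b-1})$, so it vanishes.
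\end{proof}

\section{The results}\label{secresults}

\subsection{The theorems}

For $r\ge3$ put $d=2r+1$. Let $\mu(r)$ be the rectangle with $r$ rows of length $d(r-1)$. Let $w(r)$ be the concatenation of the following $r-1$ words of length $dr$:
\[
k^{\,d(r-k)}\,(k+1)^{\,dk}\quad(k=1,\dots,r-2),\qquad\text{followed by}\qquad\bigl((r-1)\,\underbrace{r\cdots r}_{r-1}\bigr)^d.
\]
It has content $\mu(r)$.

\begin{theorem}[Main theorem]\label{thmmain}
For every prime $\ell$ there is an integer $r$, bounded by a fixed polynomial in $\log\ell$, with the following property. For every $q$ prime to $\ell$ and every $\KK$ of characteristic $\ell$,
\[
\dim S^{\mu(r)}_\KK(<w(r))>\dim S^{\mu(r)}_\CC(<w(r)).
\]
Hence $\dim S_\KK^{\mu(r)}(w)>\dim S_\CC^{\mu(r)}(w)$ for some standard word $w$. In particular $S^{\mu(r)}$ has no standard basis: condition \textup{(a)} of Definition~\ref{defstd} cannot be met for any such $q$.
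\end{theorem}

\begin{corollary}[The semisimple case]\label{corss}
For every sufficiently large prime $\ell$ there are infinitely many primes $q$ for which the conclusion of Theorem~\ref{thmmain} holds and $\ell\nmid|\GL_n(\FF_q)|$, where $n=|\mu(r)|$.
\end{corollary}

\begin{theorem}[Universality]\label{thmuniv}
Let $\Delta$ be a finite $2$-dimensional simplicial complex with $|\Delta|$ faces. There is an integer $r=O(|\Delta|^5)$, depending only on $\Delta$, with the following property. For each $q$ there is a linear map $\Phi$ on $M^{\mu(r)}$, given by a matrix over $\cO$, such that for every $\KK$
\[
\Phi\bigl(S_\KK^{\mu(r)}(<w(r))\bigr)\cong H_2(\Delta;\KK).
\]
\end{theorem}

For a word $u$, let $u^{(j)}$ be the word obtained by deleting its $j$th letter.

\begin{theorem}[Standard bases]\label{thmpos}
If $\mu_3\le1$, then $S^\mu$ has a standard basis, given in Definition~\ref{defB}. Its polynomials are determined by $r_\emptyset=1$, by $r_w=0$ for nonstandard $w$, and by the following rules for a standard word $ui$ of length $n$:
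\[
r_{u1}=r_u,\qquad r_{u2}=r_u+(q-1)\sum_{j:\ u_j=1}q^{n-1-j}\,r_{u^{(j)}},\qquad r_{ui}=q^{n-1}r_u\quad(i\ge3).
\]
\end{theorem}

\begin{example}
For $\mu=(3,3)$, the words $121212$, $112212$, $121122$, $112122$, $111222$ receive $q^3$, $q^5$, $q^5$, $q^7+q^6-q^5$, $q^9$. These are the rank polynomials of~\cite{BDJL}. For $\mu=(2,2,1)$, the words $12312$, $12132$, $11232$, $12123$, $11223$ receive $q^4$, $q^5$, $q^7$, $q^6$, $q^8$.
\end{example}

\subsection{Outline of the proof}

Theorem~\ref{thmuniv} passes through four spaces $V_0$, $W_0$, $W$, $V$ of increasing dimension.
\begin{enumerate}
\item (Section~\ref{secsupport}) The $2$-cycles of $\Delta$ are the vectors of $\St(V_0)$ whose support uses only a prescribed set $\Omega$ of $j$-dimensional subspaces.
\item (Section~\ref{secrank}) In $\St(W_0)$, the arbitrary set $\Omega$ can be replaced by one rank condition on each member of the chamber.
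\item (Sections~\ref{seclowest} and~\ref{secopen}) The lowest piece of $S^{(d^r)}(W)$ consists of products of Steinberg vectors. On these, each rank condition becomes the condition that one member of the flag lies in an open cell. The reference flag varies with the member.
\item (Section~\ref{secwhit}) The module $S^{(d^r)}(W)$ is an eigenspace in $S^{\mu(r)}(V)$. On this eigenspace a single reference flag of $V$ supplies all the reference flags of $W$.
\end{enumerate}

\section{Steinberg vectors with prescribed support}\label{secsupport}

Let $\Xi$ be the set of triples $\sigma=(\sigma_1,\sigma_2,\sigma_3)$ consisting of a vertex, an edge, and a triangle of $\Delta$, with $\sigma_1\subset\sigma_2\subset\sigma_3$. Write $\tau\sim_k\sigma$ if the two triples agree outside position $k$. Computing in the barycentric subdivision gives
\begin{equation}\label{eqcycle}
H_2(\Delta;\KK)\cong\Bigl\{a\in\KK^\Xi:\ \sum_{\tau\sim_k\sigma}a_\tau=0\ \text{for all $\sigma$ and $k$}\Bigr\}.
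\end{equation}

Let $h\ge2$ be minimal with $2^h\ge|\Delta|$. For $k=1,2,3$, identify the faces of dimension $k-1$ with distinct $0/1$ vectors in a copy $R_k$ of $\FF_q^h$. Put
\[
j=h+2,\qquad R=R_1\oplus R_2\oplus R_3\oplus\FF_q,\qquad V_0=\langle e_1,\dots,e_j\rangle\oplus R,\qquad c=\dim V_0=4h+3.
\]
For $\sigma\in\Xi$, let $\mathbf y_\sigma$ be the ordered basis
\[
e_1+\sigma_1,\ e_2+\sigma_2,\ e_3+\sigma_3,\ e_4,\dots,e_j,\quad\text{followed by the standard basis of $R$.}
\]
Let $\Omega^+$ be the set of $j$-dimensional subspaces spanned by a subset of some $\mathbf y_\sigma$. It contains the span $Y_\sigma$ of the first $j$ vectors of $\mathbf y_\sigma$, and also the spaces
\[
Y_{\sigma,k}=R_k\oplus\langle e_l+\sigma_l:\ l\in\{1,2,3\},\ l\ne k\rangle\qquad(k=1,2,3).
\]
Let $\Omega$ be obtained from $\Omega^+$ by removing all the $Y_{\sigma,k}$. Write $\St(\Omega)$ for the space of $v\in\St(V_0)$ supported on chambers with $X_j\in\Omega$, and define $\St(\Omega^+)$ likewise.

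\begin{proposition}\label{propsupport}
Over every $\KK$ we have $\St(\Omega)\cong H_2(\Delta;\KK)$.
\end{proposition}
\begin{proof}
\emph{Step 1: if $v\in\St(\Omega^+)$, $v(X)\ne0$, and $X_j=Y_\sigma$, then $X$ lies in the apartment of $\mathbf y_\sigma$.} A member of $\Omega^+$ that is not one of the $Y_\tau$ has two properties. It contains a standard basis vector of $R$, and its image in $V_0/R$ lies in a coordinate hyperplane.

Apply (S2) to the slice on $X_{j+1}$. It gives a hyperplane $Y\in\Omega^+$ of $X_{j+1}$ with $e_4\notin Y$. Every $Y_\tau$ contains $e_4$, so $Y$ contains a standard basis vector $z$ of $R$, and $X_{j+1}=Y_\sigma+\langle z\rangle$.

Next apply (S2) to the slice on $V_0/X_{j-1}$. The $Y_\tau$ do not span $V_0$, because of the last summand of $R$. So $X_{j-1}$ lies in a member of $\Omega^+$ that is not a $Y_\tau$. Since $Y_\sigma\to V_0/R$ is an isomorphism, $X_{j-1}$ is spanned by all but one of the first $j$ vectors of $\mathbf y_\sigma$.

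These conclusions hold for every chamber through $Y_\sigma$ in the support of $v$. By (S2) and (S3), each $X_k$ with $k>j$ is a sum of such spaces $X_{j+1}$, and each $X_k$ with $k<j$ is an intersection of such spaces $X_{j-1}$. So every $X_k$ is spanned by a subset of $\mathbf y_\sigma$.

\emph{Step 2: the $[\mathbf y_\sigma]$ form a basis of $\St(\Omega^+)$.} Let $X^\sigma$ be the chamber spanned by the initial segments of $\mathbf y_\sigma$. The chamber $X^-$ spanned by the final segments is the same for all $\sigma$, and $X^\sigma$ is the only chamber in the apartment of $\mathbf y_\sigma$ opposite to $X^-$. The $X^\sigma$ are distinct, so the $[\mathbf y_\sigma]$ are independent.

Let $v\in\St(\Omega^+)$. A chamber $X$ in its support that is opposite to $X^-$ has $X_j\cap R=0$. So $X_j=Y_\sigma$ for some $\sigma$, and $X=X^\sigma$ by Step~1. Thus $v-\sum_\sigma v(X^\sigma)[\mathbf y_\sigma]$ vanishes on all chambers opposite to $X^-$, and it is zero by (S1).

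\emph{Step 3: the removed subspaces.} The space $Y_{\sigma,k}$ is spanned by a subset of $\mathbf y_\tau$ exactly when $\tau\sim_k\sigma$. Indeed, its intersection with $R$ and its image in $V_0/R$ determine the subset, and for $l\ne k$ it contains $e_l+\tau_l$ only if $\tau_l=\sigma_l$. If $\tau\sim_k\sigma$, the linear map taking $\mathbf y_\sigma$ to $\mathbf y_\tau$ is the identity on $Y_{\sigma,k}$ and on $V_0/Y_{\sigma,k}$. It therefore fixes every chamber $X$ through $Y_{\sigma,k}$. For such $X$,
\[
\sum_\tau a_\tau[\mathbf y_\tau](X)=[\mathbf y_\sigma](X)\sum_{\tau\sim_k\sigma}a_\tau,
\]
and $[\mathbf y_\sigma](X)\ne0$ for at least one of them. So $\sum a_\tau[\mathbf y_\tau]$ lies in $\St(\Omega)$ exactly when $a$ satisfies the equations in~\eqref{eqcycle}.
\end{proof}

\section{One rank condition in each dimension}\label{secrank}

Put $m=2^c|\Xi|$, and list the members of $\Omega$ as $Y^1,\dots,Y^m$, with repetitions. Let $B$ be a space of dimension $m+1$, fix a nonzero $y_0\in B$, and put
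\[
W_0=V_0\oplus B,\qquad r=\dim W_0=c+m+1.
\]
This is the integer $r$ of Theorem~\ref{thmuniv}. It does not depend on $q$, and $r=O(|\Delta|^5)$ because $2^h\le2|\Delta|$ and $|\Xi|\le6|\Delta|$. Call a chamber $X$ of $W_0$ \emph{good} if
\[
X_j\cap B=0,\qquad Y^a\not\subseteq X_{j+a}\quad(1\le a\le m),\qquad y_0\notin X_{r-1}.
\]
Note that $j+m\le r-2$. Let $\mathcal G$ be the space of vectors in $\St(W_0)$ that vanish on all good chambers. Fix an ordered basis $\mathbf b$ of $B$. For a function $v$ on chambers of $W_0$, let $\Phi_1v$ be the function that takes a chamber of $V_0$, continues it by adjoining the vectors of $\mathbf b$ in order, and evaluates $v$ there.

\begin{proposition}\label{proprank}
$\Phi_1(\mathcal G)=\St(\Omega)$.
\end{proposition}
\begin{proof}
Let $v\in\mathcal G$. Then $\Phi_1v\in\St(V_0)$ by (S3). Suppose that $v(X)\ne0$ with $X_j\subseteq V_0$ and $X_j\notin\Omega$. Choose a chamber of $W_0/X_j$ that starts with the image of $\langle y_0\rangle$ and passes through the image of $V_0+\langle y_0\rangle$, which has codimension $m$. Apply (S1) to the slice on $W_0/X_j$. It gives a chamber $X'$ with $v(X')\ne0$ and
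\[
X'_j=X_j,\qquad X'_{j+m}\cap V_0=X_j,\qquad y_0\notin X'_{r-1}.
\]
If $Y^a\subseteq X'_{j+a}$, then $Y^a\subseteq X_j$, so $X_j=Y^a\in\Omega$. This is excluded, so $X'$ is good, which is a contradiction. Hence $\Phi_1v\in\St(\Omega)$.

Conversely, let $u\in\St(\Omega)$. Write $u=\sum a_{\mathbf y}[\mathbf y]$ and put $v=\sum a_{\mathbf y}[\mathbf y,\mathbf b]$. Then $\Phi_1v=u$. The value $v(X)$ is zero unless $X_k=(X_k\cap V_0)\oplus(X_k\cap B)$ for all $k$. In that case $X$ is a shuffle of chambers $X\cap V_0$ and $X\cap B$, and
\[
v(X)=\pm\,u(X\cap V_0)\,[\mathbf b](X\cap B),
\]
with the sign of the shuffle. If $v(X)\ne0$ and $X_j\cap B=0$, then $X_j$ is the $j$-dimensional member of $X\cap V_0$. So $X_j=Y^a$ for some $a$, and $Y^a\subseteq X_{j+a}$. Thus $X$ is not good, and $v\in\mathcal G$.
\end{proof}

We restate goodness in a uniform way. For $1\le k\le r-2$, let $(C_k,\rho_k)$ be $(B,j)$ if $k=j$, be $(Y^a,a+1)$ if $k=j+a$ with $1\le a\le m$, and be $(W_0,0)$ otherwise. Then $0\le\rho_k\le\min(k,\dim W_0/C_k)$, and $X$ is good exactly when $y_0\notin X_{r-1}$ and
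\begin{equation}\label{eqrank}
\operatorname{rank}(X_k\to W_0/C_k)\ge\rho_k\qquad(1\le k\le r-2).
\end{equation}

\section{The lowest piece of a rectangular Specht module}\label{seclowest}

Let $W$ have dimension $dr$ and a reference flag $E$. Put $Q_b=E_{br}$ and $\omega=(1\,2^{r-1})^d$. Let $\mathcal L$ be the space of functions in $S^{(d^r)}(W)$ supported on flags with $\word(F_2)\le\omega$.

\begin{proposition}\label{proplowest}
The space $\mathcal L$ is spanned by the products $v_1*\dots*v_d$ with $v_b\in\St(Q_b/Q_{b-1})$.
\end{proposition}
\begin{proof}
If $F$ is split, then $\word(F_2)$ has one letter $1$ in each of its $d$ segments of length $r$, so it is at most $\omega$. By Lemma~\ref{lemprod}, the products lie in $\mathcal L$. They span a space of dimension $q^{dr(r-1)/2}$, and it remains to bound $\dim\mathcal L$ by this number.

\emph{Step 1: every nonzero $f\in\mathcal L$ has last word $(12\cdots r)^d$.} The word $\last(f)$ is standard, so its $b$th letter $1$ is in a position at most $(b-1)r+1$. If this bound were strict for some $b$, the largest such $b$ would show that $\word(F_2)>\omega$ on the cell of $\last(f)$. So equality holds for all $b$. Then the prefix of length $br$ has content $(b^r)$ for each $b$, which forces the stated word.

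\emph{Step 2: $N(Q)$ fixes $\mathcal L$ pointwise.} The group $N(Q)$ is generated by the abelian groups $N_b=1+\operatorname{Hom}(W/Q_b,Q_b)$ for $0<b<d$, and these preserve $\mathcal L$. If $N_b$ acts nontrivially, then $\mathcal L$ contains an eigenvector $f\ne0$ for a character $1+y\mapsto\theta(\tr(Ay))$, where $A\colon Q_b\to W/Q_b$ is nonzero. The element $1+y$ fixes $F$ whenever $y$ has image in $F_r\cap Q_b$. So $f(F)\ne0$ implies $F_r\cap Q_b\subseteq\ker A$.

By Step~1, repeated use of Lemma~\ref{lemslice} removes the last $(d-b)r$ letters of $\last(f)$ and leaves a nonzero $g\in S^{(b^r)}(Q_b)$. Each value $g(F')$ is a value $f(F)$ with $F\cap Q_b=F'$. So $g$ is supported on flags with $F'_r\subseteq\ker A$. Now choose a new reference flag of $Q_b$ whose hyperplane contains $\ker A$. For this flag $\last(g)$ does not end in $r$, so it is not standard. This contradicts Lemma~\ref{lemstd}.

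By the two steps, $\mathcal L$ embeds in the space of $N(Q)$-invariant functions on the cell of $(12\cdots r)^d$. The $N(Q)$-orbits in this cell correspond to $d$-tuples of chambers opposite to those induced by $E$. There are $q^{dr(r-1)/2}$ such tuples.
\end{proof}

\section{From rank conditions to open cells}\label{secopen}

Let $d=2r+1$ and $W=L_1\oplus\dots\oplus L_d$, where $L_{r+1}=W_0$ and every other $L_b$ has an ordered basis $\mathbf e_b=(e_{b,1},\dots,e_{b,r})$. Put $Q_b=L_1\oplus\dots\oplus L_b$. Choose a complete flag $E^{(r-1)}$ refining $Q$, whose first step after $Q_{b-1}$ adjoins $e_{b,r}$ if $b\ne r+1$ and $y_0$ if $b=r+1$. We define $\mathcal L$ using this flag. From now on, flags of type $(d^r)$ are written as increasing chains $Z$, so $\dim Z_k=dk$ and $Z_{r-1}=F_2$. Put
\[
A_k=\langle e_{b,k}:b\le r\rangle,\qquad A'_k=\langle e_{b,k}:b\ge r+2\rangle.
\]
Both have dimension $r$. Write $A_{\le k}=A_1\oplus\dots\oplus A_k$, and similarly $A'_{\le k}$. A chamber $X$ of $W_0$ gives a split flag $J(X)$, with
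\[
J(X)_k=A_{\le k}\oplus X_k\oplus A'_{\le k}.
\]

For $1\le k\le r-2$, choose a quotient $P_k$ of $A_{k+1}$ of dimension $k-\rho_k$, and a subspace $D_k\subseteq A'_k$ of dimension $\dim(W_0/C_k)-\rho_k$. The coordinate projections and quotient maps give a surjection
\[
\pi_k\colon W\longrightarrow A_{\le k}\oplus P_k\oplus(W_0/C_k)\oplus(A'_{\le k}/D_k),
\]
whose target has dimension $dk$. Call $Z$ \emph{transverse} if $\word(Z_{r-1})=\omega$ and $\pi_k$ is injective on $Z_k$ for all $k\le r-2$. Let $\mathcal L_0$ be the space of functions in $\mathcal L$ that vanish on all transverse flags, and put $(\Phi_2g)(X)=g(J(X))$.

\begin{lemma}\label{lemtrans}
\begin{enumerate}
\item[(a)] If $Z$ is split and transverse, then $\gr_{r+1}Z$ is good.
\item[(b)] If $X$ is good, then $uJ(X)$ is transverse for some $u\in N(Q)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Put $X=\gr_{r+1}Z$. The equality $\word(Z_{r-1})=\omega$ gives $y_0\notin X_{r-1}$. The space $Z_k\cap Q_{r+1}$ has dimension $(r+1)k$, and $\pi_k$ embeds it in the direct sum of $A_{\le k}$, $P_k$, and the image of $X_k$ in $W_0/C_k$. Hence
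\[
(r+1)k\le rk+(k-\rho_k)+\operatorname{rank}(X_k\to W_0/C_k),
\]
which is~\eqref{eqrank}.

(b) For each $k\le r-2$, choose a subspace $I_k\subseteq X_k$ of dimension $\rho_k$ that injects into $W_0/C_k$. Choose $\beta_k\colon W_0\to A_{k+1}$ so that the induced map $X_k\to P_k$ has kernel $I_k$. Choose $\gamma_k\colon A'_k\to W_0$ so that the induced map $D_k\to W_0/C_k$ is an isomorphism onto a complement of the image of $I_k$. Extend these maps by zero on the other summands of $W$, and put
\[
u=1+\sum_k\beta_k+\sum_k\gamma_k\in N(Q).
\]
Suppose that $\pi_ku(a+x+a')=0$, with $a\in A_{\le k}$, $x\in X_k$, and $a'\in A'_{\le k}$. The fourth component gives $a'\in D_k$, and the second gives $x\in I_k$. The third then says that $x+\gamma_ka'\in C_k$, so $x=a'=0$. Finally the first component gives $a=0$. Thus $\pi_k$ is injective on $uJ(X)_k$. Since $y_0\notin X_{r-1}$, the space $J(X)_{r-1}$ has word $\omega$, and $u$ does not change this word.
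\end{proof}

\begin{proposition}\label{propopen}
$\Phi_2(\mathcal L_0)=\mathcal G$.
\end{proposition}
\begin{proof}
Let $g\in\mathcal L_0$. By Proposition~\ref{proplowest}, $g$ is a sum of products. So $\Phi_2g\in\St(W_0)$, and $g$ is fixed by $N(Q)$. For good $X$, Lemma~\ref{lemtrans}(b) gives $g(J(X))=g(uJ(X))=0$. Thus $\Phi_2g\in\mathcal G$.

Conversely, for $v\in\mathcal G$ put $g=[\mathbf e_1]*\dots*[\mathbf e_r]*v*[\mathbf e_{r+2}]*\dots*[\mathbf e_d]$. Then $\Phi_2g=v$, and $g\in\mathcal L_0$ by Lemma~\ref{lemtrans}(a).
\end{proof}

\section{Degenerate Whittaker vectors}\label{secwhit}

Let $V=W^{(1)}\oplus\dots\oplus W^{(r-1)}$ be the sum of $r-1$ copies of $W$. Let $N$ be the group of block upper unitriangular matrices for this decomposition, with blocks $u_{ab}\colon W^{(b)}\to W^{(a)}$. It has the character
\[
\psi(u)=\theta\Bigl(\sum_a\tr(u_{a,a+1})\Bigr).
\]
A function $f$ on flags of $V$ is a \emph{$\psi$-function} if $f(uF)=\psi(u)f(F)$ for all $u\in N$. To any chain $0=Z_0\subseteq Z_1\subseteq\dots\subseteq Z_r=W$ attach the flag $F^Z$ with
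\[
F^Z_i=Z_{i-1}\oplus W^{(i)}\oplus\dots\oplus W^{(r-1)}\qquad(1\le i\le r),
\]
where $Z_{i-1}$ is placed in $W^{(i-1)}$. The $i$th part of its type is $\dim W-\dim Z_i/Z_{i-1}$. So $F^Z$ has type $\mu(r)$ exactly when $Z$ has type $(d^r)$.

\begin{lemma}\label{lemorbits}
A $\psi$-function on flags with $r$ steps is supported on the $N$-orbits of the flags $F^Z$. Its values at the $F^Z$ may be prescribed arbitrarily.
\end{lemma}
\begin{proof}
Each $N$-orbit contains a unique flag of the form $F_i=\bigoplus_aF_i^{(a)}$ with $F_i^{(a)}\subseteq W^{(a)}$. The orbit supports a nonzero $\psi$-function exactly when $\psi$ is trivial on the stabilizer of this flag.

Suppose that it is. Let $y\in F_i^{(a)}$, and let $\eta\in W^*$ vanish on $F^{(a+1)}_{i+1}$. The element of $N$ whose only off-diagonal block is $u_{a,a+1}=y\otimes\eta$ fixes $F$. Hence $\theta(\eta(y))=1$, and scaling $y$ gives $\eta(y)=0$. So $F^{(a)}_i\subseteq F^{(a+1)}_{i+1}$ as subspaces of $W$. Iterating,
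\[
W=F_1^{(1)}\subseteq F_a^{(a)},\qquad F_{a+2}^{(a)}\subseteq F_{r+1}^{(r-1)}=0.
\]
The spaces $Z_a=F^{(a)}_{a+1}$ increase with $a$, and $F=F^Z$.

Conversely, if $u$ fixes $F^Z$, then $u_{a,a+1}$ maps $W$ into $Z_a$ and kills $Z_{a+1}$. Its square is zero, so its trace is zero and $\psi(u)=1$.
\end{proof}

\begin{proposition}\label{propwhit}
The map $f\mapsto(Z\mapsto f(F^Z))$ is an isomorphism from the space of $\psi$-functions in $S^{\mu(r)}(V)$ onto $S^{(d^r)}(W)$.
\end{proposition}
\begin{proof}
Let $f$ be a $\psi$-function in $M^{\mu(r)}$. Then $\partial_{i,k}f$ is also a $\psi$-function. By Lemma~\ref{lemorbits}, it is zero exactly when it vanishes at every $F'=F^{Z'}$ of the appropriate type. The flags $F$ in the sum $(\partial_{i,k}f)(F')$ correspond to the $k$-dimensional subspaces of
\[
F'_i/F'_{i+1}=Z'_{i-1}\oplus(W/Z'_i),
\]
where the two summands come from $W^{(i-1)}$ and $W^{(i)}$. By Lemma~\ref{lemorbits}, such a subspace contributes only if it is the graph of a map $y\colon Z_i/Z'_i\to Z'_{i-1}$, with $Z'_i\subset Z_i\subseteq Z'_{i+1}$.

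Let $Z$ be obtained from $Z'$ by replacing $Z'_i$ with $Z_i$. Extend $y$ to an endomorphism of $W$ that kills $Z'_i$ and has image in $Z'_{i-1}$. Then $F=uF^Z$, where the only off-diagonal block of $u$ is $u_{i-1,i}=y$ (and $u=1$ if $i=1$). Since $y^2=0$, we get $f(F)=f(F^Z)$. Therefore
\[
(\partial_{i,k}f)(F^{Z'})=q^{k\dim Z'_{i-1}}\sum_{\substack{Z'_i\subset Z_i\subseteq Z'_{i+1}\\ \dim Z_i/Z'_i=k}}f(F^Z).
\]
As $i$, $k$, and $Z'$ vary, the sums on the right are exactly the defining equations of $S^{(d^r)}(W)$.
\end{proof}

\section{The proof of the main theorem}\label{secproof}

\begin{proof}[Proof of Theorem~\ref{thmuniv}]
For $k\le r-2$, let $E^{(k)}$ be a complete flag of $W$ passing through $\ker\pi_k$, and let $E^{(r-1)}$ be as in Section~\ref{secopen}. Take as reference flag of $V$ the flag that refines the partial sums of the $W^{(k)}$ and induces $E^{(k)}$ on the $k$th quotient. Then $N$ preserves every cell.

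The word of $F^Z$ has $r-1$ segments. The $k$th is the word of $Z_k$ relative to $E^{(k)}$, with the letters $1,2$ replaced by $k,k+1$. For $k\le r-2$, the $k$th segment of $w(r)$ is the largest possible one, and it occurs exactly when $\pi_k$ is injective on $Z_k$. The last segment of $w(r)$ corresponds to $\omega$. Since words are compared from the end, the word of $F^Z$ is less than $w(r)$ exactly when $\word(Z_{r-1})\le\omega$ and $Z$ is not transverse.

By Lemma~\ref{lemorbits} and Proposition~\ref{propwhit}, the $\psi$-functions in $S^{\mu(r)}(<w(r))$ therefore correspond to the elements of $\mathcal L_0$. Put
\[
(\Phi_3f)(Z)=|N|^{-1}\sum_{u\in N}\psi(u)^{-1}f(uF^Z).
\]
This is the projection onto $\psi$-functions followed by evaluation at the $F^Z$. The projection preserves $S^{\mu(r)}(<w(r))$, so $\Phi_3$ maps this space onto $\mathcal L_0$. The composite $\Phi=\Phi_1\Phi_2\Phi_3$ has a matrix over $\cO$ that does not depend on $\KK$. By Propositions~\ref{propopen}, \ref{proprank}, and~\ref{propsupport}, it maps $S^{\mu(r)}_\KK(<w(r))$ onto $\St(\Omega)\cong H_2(\Delta;\KK)$.
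\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmmain}]
Write $\ell=\sum_{i=0}^ka_i2^i$ in binary, and consider the $2$-complex of the presentation
\[
\langle g_0,\dots,g_k\mid g_i^2g_{i+1}^{-1}\ (0\le i<k),\ \ g_0^{a_0}\cdots g_k^{a_k}\rangle.
\]
Its second boundary matrix is square, with determinant $\pm\ell$. The relators have total length at most $4k+1$, so the complex has a triangulation $\Delta$ with $O(\log\ell)$ faces. Thus $H_2(\Delta;\CC)=0$, and $H_2(\Delta;\KK)\ne0$ in characteristic $\ell$. Take $r$ and $\Phi$ from Theorem~\ref{thmuniv}, and put $\mu=\mu(r)$ and $w=w(r)$.

Over every field, $S^\mu(<w)$ is the kernel of the same integer matrix. Let $\Lambda$ be the kernel of this matrix over $\ZZ$. It is a direct summand of the lattice of integer-valued functions, so $\KK\otimes\Lambda$ is a subspace of $S^\mu_\KK(<w)$ of dimension $\dim S^\mu_\CC(<w)$. Since $H_2(\Delta;\CC)=0$ and $\cO\subset\CC$, the matrix $\Phi$ kills $\Lambda$. It therefore kills $\KK\otimes\Lambda$. But it does not kill $S^\mu_\KK(<w)$, because $H_2(\Delta;\KK)\ne0$. So the inclusion is strict.

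Finally, by Lemma~\ref{lemstd}, $\dim S^\mu(<w)$ is the sum of the $\dim S^\mu(w')$ over the standard words $w'<w$. So one of these is larger over $\KK$ than over $\CC$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corss}]
We have $n=r(r-1)(2r+1)=O((\log\ell)^{15})$, so $n<\ell-1$ for large $\ell$. By Dirichlet's theorem, infinitely many primes $q$ are primitive roots modulo $\ell$. For these, $\ell$ divides neither $q$ nor any $q^i-1$ with $1\le i\le n$.
\end{proof}

\begin{remark}[Other orders]\label{remorder}
Say that $w'$ \emph{dominates} $w$ if, for all $i$, each suffix of $w'$ has at least as many letters $\ge i$ as the corresponding suffix of $w$. Proposition~\ref{proplowest} holds, with the same proof, if we define $\mathcal L$ by excluding only the words of $F_2$ that strictly dominate $\omega$. Also, $w(r)$ dominates the word of $F^Z$ whenever $Z$ is split. So Theorem~\ref{thmmain} holds for every total order refining dominance in which the word of $F^Z$ follows $w(r)$ whenever $\word(Z_{r-1})$ strictly dominates $\omega$. This includes the lexicographic orders that compare the last rows of two tableaux first.

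Passing to annihilators reverses words and replaces each letter $i$ by $r+1-i$. It carries $S^{\mu(r)}(V)$ to $S^{\mu(r)}(V^*)$, because these modules are spanned by the products of apartment vectors (the vectors $x_T$ of~\cite{An}), and for a rectangle these products correspond up to sign. So standard bases also fail to exist for the mirror-image orders, which begin with the smallest entries or with the first row.
\end{remark}

\section{Partitions with $\mu_3\le1$}\label{secpos}

A \emph{tableau} $T$ for $V$ is now a filling of a Young diagram with a basis of $V$. Let $Q_b$ be the span of its first $b$ columns. Column $b$, read upwards, is an ordered basis $\mathbf y_b$ of $Q_b/Q_{b-1}$. Put
\[
x_T=[\mathbf y_1]*[\mathbf y_2]*\cdots.
\]
Up to transposing the diagram and a power of $q$, this is the vector $x_T$ of~\cite{An}. Write $T+_iy$ for the result of appending $y$ to row $i$. We extend both notations linearly to formal sums of tableaux. The next lemma holds for all shapes.

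\begin{lemma}\label{lemlift}
Let $\mu$ and $\mu-\varepsilon_i$ be partitions, let $T'$ be a tableau for $H$ of shape $\mu-\varepsilon_i$, and let $T=T'+_i(e_n+a)$ with $a\in H$. Then $x_T$ vanishes on flags with last letter greater than $i$, and
\[
x_T(F'[i,x])=\begin{cases}x_{T'}(F')&\text{if }x-a\in Q_{\mu_i-1},\\0&\text{otherwise.}\end{cases}
\]
\end{lemma}
\begin{proof}
Put $b=\mu_i$. Column $b$ has length $i$, and the later columns are shorter. So a split flag has $F_{i+1}\subseteq Q_{b-1}\subseteq H$ and $F_i\subseteq Q_b$. This gives the first claim.

Let $F=F'[i,x]$. If $x_T(F)\ne0$, then the line $\gr_bF_i$ is spanned by an entry of column $b$. This entry must be $e_n+a$, since $F_i\not\subseteq H$. Hence $x-a\in Q_{b-1}$.

For such $x$, replacing $a$ by $x$ does not change $x_T$, so assume $a=x$. Then $\gr_tF=\gr_tF'$ for $t\ne b$, while $\gr_bF$ is obtained by adjoining $e_n+x$ to the first $i$ members of $\gr_bF'$. So $x_T(F)=x_{T'}(F')$.
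\end{proof}

For a formal sum $\beta$ of tableaux for $H$ and for $\xi\in H^*$, put
\[
\beta^{i,\xi}=\sum_{a\in H}\theta(\xi(a))\,\bigl(\beta+_i(e_n+a)\bigr).
\]
If $\xi$ kills the first $\mu_i-1$ columns of every tableau in $\beta$, then Lemma~\ref{lemlift} gives
\begin{equation}\label{eqlift}
x_{\beta^{i,\xi}}(F'[i,x])=q^{s}\,\theta(\xi(x))\,x_\beta(F'),
\end{equation}
where $s$ is the number of boxes in those columns. For $\xi\ne0$, let $j=j(\xi)$ be the first index with $\xi(e_j)\ne0$. We give $\ker\xi$ the ordered basis $e_t-\xi(e_t)\xi(e_j)^{-1}e_j$, for $t<n$ and $t\ne j$.

\begin{definition}\label{defB}
Let $w$ be a word in which no letter $i\ge3$ is repeated. If $w$ is empty, $\cB_V(w)$ consists of the empty tableau. If $w$ is not standard, $\cB_V(w)=\emptyset$. If $w=ui$ is standard, $\cB_V(w)$ consists of the elements $\beta^{i,\xi}$ of the following two kinds:
\begin{enumerate}
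\item $\beta\in\cB_H(u)$, where $\xi=0$ if $i\le2$, and $\xi\in H^*$ is arbitrary if $i\ge3$;
\item $i=2$ and $\beta=\gamma+_1e_j$, where $\xi\ne0$, $j=j(\xi)$, $u_j=1$, and $\gamma\in\cB_{\ker\xi}(u^{(j)})$.
\end{enumerate}
The vectors attached to $w$ are the $x_\beta$ with $\beta\in\cB_V(w)$.
\end{definition}

\begin{proof}[Proof of Theorem~\ref{thmpos}]
We prove Definition~\ref{defstd}(a) by induction on $n$. Let $w=ui$ be standard. For $\xi\in H^*$, take the functions in $S^{\mu-\varepsilon_i}(\le u)$ that are supported on flags with $F'_i\subseteq\ker\xi$, and let $\mathcal I_\xi$ be the space of their restrictions to the cell of $u$. By~\eqref{eqfourier} and Lemma~\ref{lemslice}, the map $f\mapsto(f_\xi)_\xi$ embeds $S^\mu(w)$ in $\bigoplus_\xi\mathcal I_\xi$. We identify the summands.

If $\xi=0$, or if $i\ge3$ (so that $F'_i=0$), then $\mathcal I_\xi=S^{\mu-\varepsilon_i}(u)$. If $i=1$ and $\xi\ne0$, then $\mathcal I_\xi=0$.

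Now let $i=2$ and $\xi\ne0$, and put $j=j(\xi)$. Replacing $F'_1=H$ by $\ker\xi$ identifies the functions in $S^{\mu-\varepsilon_2}(H)$ supported on $F'_2\subseteq\ker\xi$ with $S^{\mu-\varepsilon_1-\varepsilon_2}(\ker\xi)$. It identifies $x_{\gamma+_1e_j}$ with $x_\gamma$. The word of such a flag in $H$ is obtained from its word in $\ker\xi$ by inserting $1$ at position $j$, and this insertion preserves the order. So $\mathcal I_\xi\cong S^{\mu-\varepsilon_1-\varepsilon_2}(u^{(j)})$ if $u_j=1$, and $\mathcal I_\xi=0$ otherwise.

By induction and Lemma~\ref{lemstd}, the $\beta$ paired with $\xi$ in Definition~\ref{defB} have $\last(x_\beta)=u$ and give a basis of $\mathcal I_\xi$. In every case $\xi$ kills the first $\mu_i-1$ columns of their tableaux. For $i\ge3$ there are no such columns, and in case (2) the entry $e_j$ lies in column $\mu_1\ge\mu_2$. By Lemma~\ref{lemlift} and~\eqref{eqlift}, the vectors $x_{\beta^{i,\xi}}$ lie in $S^\mu(\le w)$ and map to a basis of $\bigoplus_\xi\mathcal I_\xi$. Their restrictions therefore form a basis of $S^\mu(w)$.

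There are $(q-1)q^{n-1-j}$ functionals with $j(\xi)=j$, which gives the recursion. At $q=1$ it reads $r_{ui}(1)=r_u(1)$, so $r_w(1)=1$ for every standard $w$.
\end{proof}

The condition $r_w(1)=1$ survives for all shapes as a congruence.

\begin{corollary}\label{corcong}
For every partition $\mu$, every standard word $w$ of content $\mu$, and every $\KK$, the space $S^\mu_\KK(w)$ is nonzero and $\dim S^\mu_\KK(w)\equiv1\pmod{q-1}$.
\end{corollary}
\begin{proof}
Applying~\eqref{eqlift} with $\xi=0$ at each letter shows that $S^\mu(w)$ contains the constant functions. Let $U_t$ be the group that adds elements of $E_{t-1}$ to $e_t$ and fixes the other basis vectors. Both $U_t$ and the diagonal matrices act on the vectors of $S^\mu(w)$ fixed by $U_{t+1},\dots,U_n$. Rescaling $e_t$ permutes the nontrivial characters of $U_t$ in orbits of size $q-1$. So passing to the $U_t$-fixed vectors preserves the dimension modulo $q-1$. After doing this for $t=n,\dots,2$, only the constants remain.
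\end{proof}

\section{Further directions and limitations}\label{secfurther}

\begin{itemize}
\item \emph{Characteristic $0$ alone.} Theorem~\ref{thmmain} rules out polynomials that are valid for all coefficient fields. It does not decide whether $\dim S^\mu_\CC(w)$ is always a polynomial in $q$.
\item \emph{Small counterexamples.} Our partitions are very large, and we have not tried to minimize them. We do not know whether every three-part partition has a standard basis.
\item \emph{Arbitrary orders.} Remark~\ref{remorder} treats the usual lexicographic orders. We have not proved that standard bases fail for every linear extension of the dominance order.
\item \emph{Bases of single translates.} The vectors of Definition~\ref{defB}, like those of~\cite{An}, are Fourier sums. We do not address Andrews's question of selecting a basis from among his vectors $e_T$.
\end{itemize}

\begin{thebibliography}{99}
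\bibitem{An} S.~Andrews, \emph{An explicit basis for the unipotent Specht modules of $\GL_n(\FF_q)$}, arXiv:2611.10813.
\bibitem{Brandt} M.~Brandt, \emph{On unipotent Specht modules of finite general linear groups}, doctoral thesis, Universit\"at Stuttgart, 2004.
\bibitem{BDJL} M.~Brandt, R.~Dipper, G.~James, and S.~Lyle, \emph{Rank polynomials}, Proc. London Math. Soc. \textbf{98} (2009), 1--18.
\bibitem{DJ} R.~Dipper and G.~James, \emph{On Specht modules for general linear groups}, J. Algebra \textbf{275} (2004), 106--142.
\bibitem{GH} O.~Gorodetsky and Z.~Hazan, \emph{On certain degenerate Whittaker models for cuspidal representations of $\GL_{k\cdot n}(\FF_q)$}, Math. Z. \textbf{291} (2019), 609--633.
\bibitem{Guo} Q.~Guo, \emph{On the $U$-module structure of the unipotent Specht modules of finite general linear groups}, arXiv:1304.4370.
\bibitem{James} G.~D.~James, \emph{Representations of general linear groups}, London Math. Soc. Lecture Note Ser. 94, Cambridge University Press, 1984.
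\bibitem{Lyle} S.~Lyle, \emph{On Specht modules of general linear groups}, J. Algebra \textbf{269} (2003), 726--734.
\bibitem{Newman} A.~Newman, \emph{Small simplicial complexes with prescribed torsion in homology}, arXiv:1707.09271.
\bibitem{Prasad} D.~Prasad, \emph{The space of degenerate Whittaker models for general linear groups over a finite field}, Internat. Math. Res. Notices (2000), no.~11, 579--595.
\bibitem{Solomon} L.~Solomon, \emph{The Steinberg character of a finite group with $BN$-pair}, in: Theory of Finite Groups, Benjamin, 1969, 213--221.
\end{thebibliography}
\end{document}
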